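\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{{\mathbb C}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\Li{{\mathcal L}}
\newcommand\Face{{\mathcal F}}
\newcommand\lr{{\mathcal{LR}}}
\newcommand\GL{{\rm GL}}
\newcommand\SL{{\rm SL}}
\newcommand\hG{{\hat G}}
\newcommand\hB{{\hat B}}
\newcommand\hT{{\hat T}}
\newcommand\hU{{\hat U}}
\newcommand\hP{{\hat P}}
\newcommand\hw{{\hat w}}
\newcommand\hnu{{\hat\nu}}
\newcommand\longto{\longrightarrow}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A short proof of the reduction rule\\ for branching coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\subset\hG$ be complex connected reductive groups. A theorem of
Ressayre says that, on a regular face of the branching cone, the
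multiplicities for $G\subset\hG$ are multiplicities for a pair of Levi
subgroups. We give a short proof of this theorem and of its geometric
version. It uses neither the normality of Schubert varieties nor any
computation on Schubert cells. It also does without the classification of
the regular faces by geometric invariant theory: the birational map
attached to a face is obtained from the logarithmic derivative of one
function on $\hG$.
\end{abstract}

\section{Introduction}

Let $G\subset\hG$ be complex connected reductive groups. Choose maximal
tori $T\subset\hT$ and Borel subgroups $B\supset T$, $\hB\supset\hT$.
Write $X(T)$ and $X(\hT)$ for the character groups. Dominant weights
$\nu\in X(T)$ and $\hnu\in X(\hT)$ index simple modules $V_\nu$ of $G$ and
$V_\hnu$ of $\hG$, and $V_\nu^*$ occurs in $V_\hnu$ with multiplicity
$$
c_{\nu\,\hnu}(G,\hG)=\dim(V_\nu\otimes V_\hnu)^G .
$$
The pairs $(\nu,\hnu)$ with nonzero multiplicity form a finitely generated
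semigroup \cite{Elash}. They therefore generate a convex polyhedral cone
$\lr(G,\hG)$ in $(X(T)\times X(\hT))\otimes\QQ$.

A face $\Face$ of this cone is {\it regular} if it contains a pair of
strictly dominant weights. Such a face is described in \cite{GITEigen2} by
a subtorus $S\subset T$ and an element $\hw$ of the Weyl group of $\hG$.
With centralizers written as exponents, these satisfy
\begin{equation}\label{eq:borel}
\hG^S\cap\hw\hB\hw^{-1}=\hB^S,
\end{equation}
and the linear span of $\Face$ is defined by the equation
\begin{equation}\label{eq:span}
\nu_{|S}+(\hw\hnu)_{|S}=0 .
\end{equation}
(The existence of $(S,\hw)$ is reproved at the end of
Section~\ref{sec:pf1}.) The subject of this note is the following
reduction rule.

\begin{theo}[Ressayre \cite{Res:red}]\label{th:main}
For every pair $(\nu,\hnu)$ of dominant weights in the span of $\Face$,
$$
c_{\nu\,\hnu}(G,\hG)=c_{\nu\;\hw\hnu}(G^S,\hG^S).
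$$
\end{theo}

The rule has a geometric version. Let $G$ act diagonally on a product of
flag manifolds $X=G/P\times\hG/\hP$. Take a one-parameter subgroup
$\lambda$ of $G$ and an irreducible component $C$ of its fixed locus
$X^\lambda$. Covering pairs, which include the well covering pairs of
\cite{GITEigen}, are defined in Section~\ref{sec:pf2}.

\begin{theo}[Ressayre \cite{Res:red}]\label{th:geom}
Suppose that $(C,\lambda)$ is covering. If $\Li$ is a globally generated
$G$-linearized line bundle on $X$ and the action of $\lambda$ on
$\Li_{|C}$ is trivial, then restriction of sections
$$
H^0(X,\Li)^G\longto H^0(C,\Li_{|C})^{G^\lambda}
$$
is bijective.
\end{theo}

For Littlewood--Richardson coefficients the rule is due to Derksen and
Weyman \cite{DW} and to King, Tollu and Toumazet \cite{KTT}. Roth
\cite{Roth} proved it for tensor products in all types. Brion
\cite{Br:genface} had earlier obtained a reduction on the general faces of
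moment polytopes, and Paradan and Vergne \cite[\S 12.6]{PV} derive one from
the theorem that quantization commutes with reduction. The arguments of
\cite{Res:red} and \cite{Roth} have since been adapted, respectively, to
maps of degree two \cite{CR} and to Demazure modules \cite{BJK}.

The proofs of Ressayre and Roth are the closest to ours. They have two
substantial steps, and we simplify both.

The first step is to extend an invariant section from $C$ to an invariant
section on a product of Schubert varieties. Ressayre uses the normality of
these varieties, and excludes a pole along each boundary divisor by a
computation in coordinates. Roth works with the torus weights of functions
on Schubert cells and with Lie algebra cohomology. We keep Roth's
observation that sections on $C$ lift to $X$ by irreducibility
\cite[\S 2.5]{Roth}. A single limit (Lemma~\ref{lem:limit}) then shows that
any $\lambda$-invariant lift is the required extension. The final descent
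along a birational map is the one used by both authors.

The second step is to show that a regular face comes from a covering pair.
Both authors quote this from \cite{GITEigen,GITEigen2}, where it rests on
geometric invariant theory and Luna's slice theorem. We prove it directly
(Proposition~\ref{prop:cov}). The tool is the easiest case of the local
structure theorem of Brion, Luna and Vust \cite{BLV}, for which we include
Knop's short proof \cite{Knop}. To our knowledge, the idea of studying
faces through that theorem goes back to \cite{Br:genface}.

Apart from the structure theory of reductive groups and flag manifolds, we
use three textbook facts.
\begin{itemize}
\item (Borel--Weil) On a flag manifold of a connected reductive group, the
sections of a linearized line bundle form a simple or zero module. If $B$
acts by $-\nu$ on the fiber of $\Li_\nu$ at the base point of $G/B$, then
$H^0(G/B,\Li_\nu)$ is $V_\nu^*$ for $\nu$ dominant, and zero otherwise.
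\item (Zariski) If $\pi:Z\to X$ is a birational morphism of irreducible
projective varieties and $X$ is smooth, then
$\pi_*{\mathcal O}_Z={\mathcal O}_X$ \cite[proof of III.11.4]{Hart}. Here
$Z$ need not be normal.
\item (Kostant--Rosenlicht) The orbits of a unipotent group in an affine
variety are closed \cite[4.10]{Borel}.
\end{itemize}

Section~\ref{sec:exple} illustrates the argument on tensor products.

\section{Proof of Theorem \ref{th:geom}}\label{sec:pf2}

All limits are taken as $t\to0$. Let $P(\lambda)$ be the parabolic subgroup
formed by the $p\in G$ for which
$\bar p=\lim\lambda(t)p\lambda(t)^{-1}$ exists; this limit lies in
$G^\lambda$. Define $\hP(\lambda)\subset\hG$ in the same way, and let $C^+$
be the set of $x\in X$ with $\lim\lambda(t)x\in C$. By the Bruhat
decomposition, $C$ is a flag manifold of $G^\lambda\times\hG^\lambda$, and
$C^+$ is the orbit of $P(\lambda)\times\hP(\lambda)$ that contains $C$.
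Consider the irreducible variety
$$
Y=\{(gP(\lambda),x)\in G/P(\lambda)\times X\;:\;g^{-1}x\in C^+\}
\simeq G\times_{P(\lambda)}C^+
$$
and its projection $\eta:Y\to X$.

\begin{defin}[\cite{GITEigen}]
We call $(C,\lambda)$ {\it covering} when $\eta$ is birational.
\end{defin}

Let $\Li$ be as in Theorem~\ref{th:geom}. Since $\lambda$ acts trivially on
$H^0(C,\Li_{|C})$, a section of $\Li$ of nonzero $\lambda$-weight vanishes
on $C$. Hence
\begin{equation}\label{eq:zero}
\text{every section of $\Li$ agrees on $C$ with its $\lambda$-invariant
component.}
\end{equation}

\begin{lemma}\label{lem:limit}
Let $s\in H^0(X,\Li)$. If $s_0=\lim\lambda(t)s$ exists and vanishes on $C$,
then $s$ vanishes on $\overline{C^+}$.
\end{lemma}

\begin{proof}
Let $x\in C^+$ and $z=\lim\lambda(t)x\in C$. By global generation and
\eqref{eq:zero}, some $\lambda$-invariant section $e$ is nonzero at $z$.
It is then nonzero at $x$, and
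$$
\frac se(x)=\frac{\lambda(t)s}{e}(\lambda(t)x)
\;\xrightarrow[t\to0]{}\;\frac{s_0}{e}(z)=0 .
$$
So $s$ vanishes on $C^+$, and therefore on its closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geom}]
A $G$-invariant section that vanishes on $C$ vanishes on $C^+$ by
Lemma~\ref{lem:limit}, hence on the dense set $GC^+$. This proves
injectivity.

Let $\tau\in H^0(C,\Li_{|C})^{G^\lambda}$. We first lift $\tau$ to $X$.
The bundle $\Li$ can be linearized for the simply connected cover of the
derived group of $G\times\hG$. In this cover, the preimage $M$ of
$G^\lambda\times\hG^\lambda$ is a Levi subgroup, and it is transitive on
$C$. The restriction $H^0(X,\Li)\to H^0(C,\Li_{|C})$ is $M$-equivariant.
It is nonzero by global generation and its target is simple by
Borel--Weil, so it is onto. We now return to the given linearization. By
\eqref{eq:zero}, $\tau$ is the restriction of a $\lambda$-invariant section
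$s\in H^0(X,\Li)$.

For $p\in P(\lambda)$ we have
$$
\lambda(t)(ps-s)=\lambda(t)p\lambda(t)^{-1}s-s
\;\xrightarrow[t\to0]{}\;\bar ps-s,
$$
and the limit restricts on $C$ to $\bar p\tau-\tau=0$. By
Lemma~\ref{lem:limit}, $ps=s$ on $\overline{C^+}$.

Let $\overline Y$ be the closure of $Y$ in $G/P(\lambda)\times X$, with
projection $\bar\eta:\overline Y\to X$. Its points satisfy
$g^{-1}x\in\overline{C^+}$. Thus
$$
(gP(\lambda),x)\longmapsto (gs)(x)
$$
is a well defined $G$-invariant section of $\bar\eta^*\Li$. It is regular
because $G\to G/P(\lambda)$ has local sections. Since $\bar\eta$ is
birational, Zariski's theorem shows that it is the pullback of a unique
$\sigma\in H^0(X,\Li)$, which is $G$-invariant by uniqueness. Taking $g=1$
gives $\sigma_{|C}=s_{|C}=\tau$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:pf1}

From now on $X=G/B\times\hG/\hB$. Let $U$ and $\hU$ be the unipotent
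radicals of $B$ and $\hB$, and put $N=U\times\hU$. The group $G\times\hG$
acts on $\hG$ by $(g,\hat g)y=gy\hat g^{-1}$. For a character
$\chi=(\nu,\hnu)$ of $T\times\hT$, set $\Li_\chi=\Li_\nu\boxtimes\Li_\hnu$
and
$$
A_\chi=\{h\in\CC[\hG]\;:\;h(b^{-1}y\hat b)=\nu(b)\hnu(\hat b)h(y)
\text{ for all }b\in B,\ \hat b\in\hB,\ y\in\hG\}.
$$
Then $\CC[\hG]^N=\bigoplus_\chi A_\chi$. Sending $h$ to the function
$(g,\hat g)\mapsto h(g^{-1}\hat g)$ identifies $A_\chi$ with
$H^0(X,\Li_\chi)^G$. By Borel--Weil, this space has dimension
$c_{\nu\,\hnu}(G,\hG)$ if $\chi$ is dominant, and is zero otherwise.

Fix a strictly dominant $\chi_0$ and a nonzero $f\in A_{\chi_0}$. Let
$\hG_f$ be the affine open set where $f\neq0$. The next lemma is the case
of the local structure theorem \cite{BLV,Knop} that we need.

\begin{lemma}\label{lem:slice}
There is a closed $T\times\hT$-stable subvariety $\Sigma\subset\hG_f$ such
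that the action map $N\times\Sigma\to\hG_f$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $E$ be the affine space of linear forms on ${\rm Lie}(G\times\hG)$ that
agree with $\chi_0$ on ${\rm Lie}(B\times\hB)$. Its dimension is $\dim N$.
The logarithmic derivative
$$
m:\hG_f\longto E,\qquad m(y)(\xi)=\frac{(\xi f)(y)}{f(y)},
$$
is $B\times\hB$-equivariant for the coadjoint action, because $f$ is an
eigenvector of $B\times\hB$. Extend $\chi_0$ by zero on the root spaces to
obtain a point of $E$. Since $\chi_0$ is regular, the stabilizer of this
point is $T\times\hT$. Its $N$-orbit is therefore free. Being closed and of
dimension $\dim E$, this orbit is all of $E$. So $m$ can be viewed as an
$N$-equivariant morphism $\hG_f\to N$, and $\Sigma=m^{-1}(\chi_0)$ has the
required properties.
\end{proof}

Let $\lambda$ be a one-parameter subgroup of $T$, and let $\hw$ be a Weyl
group element, which we identify with a representative in $\hG$. They
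define a linear form and a component of $X^\lambda$:
$$
\varphi_\lambda(\nu,\hnu)=\langle\nu,\lambda\rangle+
\langle\hw\hnu,\lambda\rangle,
\qquad
C=G^\lambda B/B\times\hG^\lambda\hw\hB/\hB .
$$

\begin{prop}\label{prop:cov}
If $\varphi_\lambda\leq0$ on $\lr(G,\hG)$ and $\varphi_\lambda(\chi_0)=0$,
then $(C,\lambda)$ is covering.
\end{prop}

\begin{proof}
Let $\CC^*$ act on $\hG$ through the one-parameter subgroup
$(\lambda,\hw^{-1}\lambda\hw)$ of $T\times\hT$, that is, by
$t*y=\lambda(t)\,y\hw^{-1}\lambda(t)^{-1}\hw$. Then
\begin{equation}\label{eq:attract}
\lim t*y\text{ exists in }\hG\iff y\in\hP(\lambda)\hw .
\end{equation}
For $h\in A_\chi$ we have $h(t*y)=t^{-\varphi_\lambda(\chi)}h(y)$. By
hypothesis this is a polynomial in $t$, and $f(t*y)=f(y)$. By
Lemma~\ref{lem:slice}, $\CC[\Sigma]\simeq\CC[\hG_f]^N$ is spanned by the
functions $h/f^k$ with $h$ in some $A_\chi$. As $\Sigma$ is affine,
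$\lim t*y$ exists for every $y\in\Sigma$. Hence
$\Sigma\subset\hP(\lambda)\hw$.

We claim that $\eta$ has exactly one point above each point $x$ of the
dense open set $\{(gB,\hat g\hB):f(g^{-1}\hat g)\neq0\}$. In characteristic
zero, this implies that $\eta$ is birational. By Lemma~\ref{lem:slice} and
$G$-equivariance, we may assume that $x=(B,y\hB)$ with $y\in\Sigma$. Then
$x$ lies in
$$
C^+=P(\lambda)B/B\times\hP(\lambda)\hw\hB/\hB ,
$$
so $(P(\lambda),x)\in\eta^{-1}(x)$.

Let $(gP(\lambda),x)$ be any point of $\eta^{-1}(x)$. The first component
of the condition $g^{-1}x\in C^+$ reads $g^{-1}\in P(\lambda)U$, so we may
take $g^{-1}=u\in U$. The second component then says that
$y'=uy\hat u^{-1}$ lies in $\hP(\lambda)\hw$ for some $\hat u\in\hU$. By
\eqref{eq:attract}, $t*y'$ has a limit. This limit lies in
$\hG_f\simeq U\times\hU\times\Sigma$, since $f(t*y')$ is a nonzero
constant. In particular the $U$-coordinate of $t*y'$, which is
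$\lambda(t)u\lambda(t)^{-1}$, has a limit. Thus $u\in P(\lambda)$, and the
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $\Face$ is regular, it contains a strictly dominant $\chi_0$. After
replacing $\chi_0$ by a multiple, we have $A_{\chi_0}\neq0$.

By \eqref{eq:span}, the linear forms that vanish on $\Face$ are the
$\varphi_\lambda$, where $\lambda$ is a rational one-parameter subgroup of
$S$. Fix a finite set of generators of $\lr(G,\hG)$. As $\Face$ is a face,
one of these forms is negative on all the generators outside $\Face$. This
is an open condition on $\lambda$. After perturbing and rescaling, we may
therefore assume that $\lambda$ is integral and is orthogonal to no root of
$\hG$ that is nontrivial on $S$. Then $\hG^\lambda=\hG^S$ and
$G^\lambda=G^S$, and $(C,\lambda)$ is covering by
Proposition~\ref{prop:cov}.

Let $\chi=(\nu,\hnu)$ be dominant and satisfy \eqref{eq:span}. The bundle
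$\Li_\chi$ is globally generated. By \eqref{eq:borel}, the base point
$(B,\hw\hB)$ identifies $C$ with $G^S/B^S\times\hG^S/\hB^S$, and the
restriction of $\Li_\chi$ with $\Li_\nu\boxtimes\Li_{\hw\hnu}$. On this
restriction $\lambda$ acts with weight $-\varphi_\lambda(\chi)=0$.
Theorem~\ref{th:geom} and Borel--Weil now give
\[
c_{\nu\,\hnu}(G,\hG)=\dim H^0(X,\Li_\chi)^G
=\dim H^0(C,\Li_\chi)^{G^S}=c_{\nu\;\hw\hnu}(G^S,\hG^S).\qedhere
\]
\end{proof}

\begin{remark}
The pair $(S,\hw)$ is part of the data of Theorem~\ref{th:main}, but its
existence can also be read off from $\Sigma$. Take $\chi_0\in\Face$ as
above, and let $S'\subset T\times\hT$ be the subtorus orthogonal to
$\Face$. Choose a one-parameter subgroup of $S'$ that is negative on
$\lr(G,\hG)\setminus\Face$. As in the proof of Proposition~\ref{prop:cov},
it drives any given point of $\Sigma$ to a limit $y_0\in\Sigma$. Every
$h\in A_\chi$ with $\chi\notin\Face$ vanishes at $y_0$. So all the
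functions $h/f^k$ are constant on $S'y_0$, and $S'$ fixes $y_0$. This means
that $S'=\{(s,y_0^{-1}sy_0):s\in S\}$ for a subtorus $S$ of $T$ contained
in $y_0\hT y_0^{-1}$. Now $y_0\hT y_0^{-1}\subset\hG^S\cap y_0\hB y_0^{-1}$
are a maximal torus and a Borel subgroup of $\hG^S$, so some $l\in\hG^S$
conjugates them to $\hT\subset\hB^S$. Then $\hw=ly_0$ normalizes $\hT$ and
satisfies \eqref{eq:borel}, and \eqref{eq:span} defines the span of
$\Face$.
\end{remark}

\section{Examples}\label{sec:exple}

In both examples, $G$ is the diagonal subgroup of $\hG=G\times G$, the tori
are diagonal and the Borel subgroups are upper triangular.

\subsection{The slice for $\SL_2$}

Write $y=(y_1,y_2)$ with
$y_i=\left(\begin{smallmatrix}a_i&b_i\\c_i&d_i\end{smallmatrix}\right)$.
The inequality $\nu\leq\hnu_1+\hnu_2$ is $\varphi_\lambda\leq0$, for
$\lambda(t)={\rm diag}(t,t^{-1})$ and $\hw$ the longest element. The
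function $f=c_1c_2$ has weight $(\nu,\hnu_1,\hnu_2)=(2,1,1)$, which is
strictly dominant and lies on the corresponding face. Differentiating $f$
along the three negative root vectors gives
$$
\Sigma=\{y\in\hG_f\;:\;d_1=d_2=0,\ \ a_1/c_1+a_2/c_2=0\}.
$$
The action of $\CC^*$ multiplies $a_i$ by $t^2$ and $d_i$ by $t^{-2}$, and
fixes $b_i$ and $c_i$. So every point of $\Sigma$ has a limit, as the proof
of Proposition~\ref{prop:cov} predicts. Here $S=T$, and
Theorem~\ref{th:main} says that the Cartan component has multiplicity one.

\subsection{Littlewood--Richardson coefficients}

For $G=\GL_n$, put
$c^n_{\alpha\beta\gamma}=\dim(V_\alpha\otimes V_\beta\otimes V_\gamma)^G$.
Let $I,J,K\subset\{1,\dots,n\}$ have $r$ elements each. Write $\alpha_I$
for the subsequence of $\alpha$ indexed by $I$, and $|\alpha_I|$ for its
sum. Suppose that
$$
|\alpha_I|+|\beta_J|+|\gamma_K|\leq0
$$
whenever $c^n_{\alpha\beta\gamma}\neq0$, with equality for at least one
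such triple of strictly decreasing sequences.

Take $\nu=\gamma$ and $\hnu=(\alpha,\beta)$. Let $\lambda$ have weight $1$
on the basis vectors indexed by $K$, and weight $0$ on the others. Let the
two components of $\hw$ send $(I,I^c)$ and $(J,J^c)$ to $(K,K^c)$,
preserving the order on each part. The left side of the inequality is then
$\varphi_\lambda(\nu,\hnu)$. Proposition~\ref{prop:cov} and
Theorem~\ref{th:geom} yield the factorization of \cite{DW,KTT},
$$
c^n_{\alpha\beta\gamma}=c^r_{\alpha_I\beta_J\gamma_K}\;
c^{n-r}_{\alpha_{I^c}\beta_{J^c}\gamma_{K^c}},
$$
for every dominant triple with $|\alpha_I|+|\beta_J|+|\gamma_K|=0$.

\end{document}
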